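\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,float}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\B}{\mathbb B}
\newcommand{\Ho}{\mathcal H}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\Sph}{\mathbb S}
\newcommand{\RP}{\mathbb R\mathrm P}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ric}{\mathrm{Ric}_{\Ho}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tn}{\widetilde\nabla}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fv}{\mathfrak v}
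\newcommand{\fp}{\mathfrak p}
\newcommand{\fz}{\mathfrak z}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm U}
\newcommand{\Spin}{\mathrm{Spin}}

\title{An elementary classification of H-type foliations\\ with a parallel horizontal Clifford structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baudoin, Grong, Rizzi and Vega-Molino classified the H-type submersions with a parallel horizontal Clifford structure and computed their horizontal Ricci curvature. We derive both results from one contraction of the first Bianchi identity. Applied to one Clifford generator, it gives the Ricci curvature. Applied to a product of five generators, it gives the admissible dimensions. The proof uses neither the Berger--Simons holonomy theorem nor the classification of symmetric spaces, and it treats both signs of the curvature together. For leaves of dimension at least four, the foliation need not be assumed to come from a submersion.
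\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

An H-type foliation is a totally geodesic Riemannian foliation whose horizontal space $\Ho$ is made into a Clifford module over the vertical space $\V$ by the Lie bracket. Baudoin, Grong, Rizzi and Vega-Molino \cite{BGRV} introduced this class as a common setting for the sub-Riemannian geometry of H-type groups, Sasakian and 3-Sasakian manifolds, and twistor spaces. Their central theorem describes the H-type foliations that carry a parallel horizontal Clifford structure.

The known proof is indirect. In \cite{BGRV} the problem is restated in terms of Gray's curvature constancy \cite{Gray}, and the answer is taken from Moroianu and Semmelmann \cite[Theorem 3.7]{MS}. That result rests on the classification of parallel even Clifford structures, which uses the Berger--Simons theorem, the list of symmetric spaces and a separate study of dimension eight. The case of negative curvature is referred to an analogous argument, and the Ricci curvature is found by an independent computation. Our aim is to replace this chain by a direct proof.

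\subsection{Main results}

Let $n$ and $m$ be the ranks of $\Ho$ and $\V$, and let $J_1,\dots,J_m$ be the anticommuting complex structures on $\Ho$ given by an orthonormal frame of $\V$. A parallel horizontal Clifford structure with $m\ge2$ has an associated constant $\kappa$. We prove in Theorem \ref{t:einstein} that
\[
\Ric=\tfrac{\kappa}{4}\big(n+8(m-1)\big)\,\Id\qquad(m\ge 2,\ m\ne3),
\]
with one additional term for $m=3$. We prove in Theorem \ref{t:main} that the complete simply connected H-type submersions $\M\to\B$ with such a structure and $\kappa>0$ are exactly those of Table \ref{tab}. For $\kappa<0$, the quaternion-K\"ahler (QK) bases have negative scalar curvature and the symmetric bases are replaced by their noncompact duals.

\begin{table}[H]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|l|l|c|}
\hline
$m$&$n$&$\M$&$\B$&Fiber\\ \hline
2&$4k$&twistor space&QK&$\Sph^2$\\
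3&$4k$&3-Sasakian&QK&$\Sph^3$, $\RP^3$\\
3&$4k$&quaternion-Sasakian&product of two QK&$\Sph^3$, $\RP^3$\\ \hline
4&$8k$&$\Sp(k+2)/\Sp(k)\Spin(4)$&$\Sp(k+2)/\Sp(k)\Sp(2)$&$\Sph^4$\\
5&$8k$&$\SU(k+4)/\mathrm S(\U(k)\times\Sp(2)\U(1))$&$\SU(k+4)/\mathrm S(\U(k)\times\U(4))$&$\RP^5$\\
7&$8$&$\Spin(9)/\Spin(7)$&$\Spin(9)/\Spin(8)$&$\Sph^7$\\
7&$8k\ge16$&$\SO(k+8)/\SO(k)\Spin(7)$&$\SO(k+8)/\SO(k)\SO(8)$&$\RP^7$\\ \hline
8&16&$F_4/\Spin(8)$&$F_4/\Spin(9)$&$\Sph^8$\\
9&32&$E_6/\Spin(9)\U(1)$&$E_6/\Spin(10)\U(1)$&$\RP^9$\\
11&64&$E_7/\Spin(11)\SU(2)$&$E_7/\Spin(12)\SU(2)$&$\RP^{11}$\\
15&128&$E_8/\Spin(15)$&$E_8/\Spin^+(16)$&$\RP^{15}$\\ \hline
\end{tabular}
\caption{The classification for $\kappa>0$. Remark \ref{r:fibers} compares it with the tables of \cite{BGRV}.}
\label{tab}
\end{table}

Two short lemmas of linear algebra carry the proof.
\begin{itemize}
\item Lemma \ref{l:vanish} says that a curvature tensor commuting with $J_1,\dots,J_4$ is zero. Hence, for $m\ge4$, the constant $\kappa$ and the Clifford module at one point determine the foliation. This replaces the holonomy theorem.
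\item Lemma \ref{l:key} computes $\Ric$ from a skew-symmetric product $A$ of the $J_i$. The choice $A=J_1$ gives the formula above. The choice $A=J_1\cdots J_5$ gives a second formula, and for $\kappa\neq0$, $m\ge6$, $m\ne7$ the two agree only if
\[
n=16(m-7).
\]
This equation replaces the search through the symmetric spaces.
\end{itemize}
The outside input consists of the table of Clifford modules, textbook facts about connections and submersions, and the existence of the symmetric spaces in Table \ref{tab}. No result of \cite{BGRV} or \cite{MS} is used. For completeness we also prove the other structural theorems of \cite{BGRV}: the Yang--Mills property, the case $\kappa=0$, and the link with curvature constancy. We do not revisit their analytic corollaries.

Several ingredients have a history. Contracting the Bianchi identity with a complex structure is the classical way to show that QK manifolds are Einstein \cite[Theorem 14.39]{Besse}, and it is used in \cite[Proposition 2.10]{MS} and \cite[Section 3.4]{BGRV}. The same symmetric spaces (in their noncompact form) were obtained earlier by de Wit, Tollst\'en and Nicolai \cite{dWTN} in three-dimensional supergravity. They restrict the rank and the dimension by curvature identities, and then appeal to a holonomy theorem and to the list of symmetric spaces. For homogeneous Clifford structures, Moroianu and Pilca \cite{MP} bound the rank using root systems. Finally, testing an identity against products of two and of six gamma matrices, which correspond to our two choices of $A$, is the method used in \cite[Appendix 6.A]{GSW} to verify the Jacobi identity of $E_8$.

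\section{H-type foliations}

\subsection{Totally geodesic foliations and the Bott connection}

Let $(\M,g)$ be a connected Riemannian manifold with an orthogonal splitting $T\M=\Ho\oplus\V$. Throughout, $X,Y,W$ are horizontal, $u,v,w$ are vertical and $\xi,\eta,\zeta$ are arbitrary. We write $(e_\ell)$ and $(Z_i)$ for orthonormal frames of $\Ho$ and $\V$.

The bundle $\V$ is tangent to a totally geodesic foliation with bundle-like metric if and only if there is a metric connection $\nabla$ that preserves the splitting and whose torsion satisfies
\[
T(\Ho,\Ho)\subset\V,\qquad T(\V,\cdot)=0.
\]
This connection is unique and is called the Bott connection. We assume it exists, and call $(\M,\Ho,g)$ a totally geodesic foliation. If the leaves are the fibers of a Riemannian submersion $\pi:\M\to\B$, then $(\Ho,\nabla)$ is the pull-back of $T\B$ with its Levi-Civita connection. If moreover $\M$ is complete, then $\pi$ is a fiber bundle and $\B$ is complete \cite[Chapter 9]{Besse}.

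Define skew-symmetric endomorphisms $J_\xi$ of $\Ho$, extended by zero on $\V$, by
\[
\langle J_\xi X,Y\rangle=\langle \xi,T(X,Y)\rangle .
\]
Thus $J_X=0$. We put $R(\xi,\eta)=[\nabla_\xi,\nabla_\eta]-\nabla_{[\xi,\eta]}$, let $R_\Ho$ be the restriction of $R$ to $\Ho$, and set $\Ric X=\sum_\ell R(X,e_\ell)e_\ell$.

\begin{lemma}\label{l:bianchi}
On a totally geodesic foliation:
\begin{enumerate}
\item[(a)] $R_\Ho$ is an algebraic curvature tensor, and the cyclic sum of $(\nabla_XT)(Y,W)$ is zero;
\item[(b)] $R(X,u)=0$ and $R(u,v)X=0$;
\item[(c)] $\langle R(X,Y)u,v\rangle=\langle(\nabla_uJ)_vX,Y\rangle$. In particular $(\nabla_uJ)_v=-(\nabla_vJ)_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $T(T(\cdot,\cdot),\cdot)=0$, the first Bianchi identity says that $R(\xi,\eta)\zeta$ and $(\nabla_\xi T)(\eta,\zeta)$ have the same cyclic sum. Separate its horizontal and vertical parts. The triple $(X,Y,W)$ gives (a). The triple $(X,Y,u)$ gives (c) and $R(u,X)Y=R(u,Y)X$. The triple $(u,v,X)$ gives $R(u,v)X=0$ and $R(X,u)v=R(X,v)u$. A trilinear form that is symmetric in its first two arguments and skew in its last two is zero, so $R(X,u)=0$.
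\end{proof}

\subsection{The H-type condition}

\begin{definition}[\cite{BGRV}]
A totally geodesic foliation is \emph{of H-type} if $J_u^2=-|u|^2\Id_\Ho$ for all $u$. It is an \emph{H-type submersion} if in addition its leaves are the fibers of a Riemannian submersion.
\end{definition}

In this case $T(X,J_uX)=|X|^2u$, so horizontal fields and their brackets span $T\M$. Differentiating the definition shows that $(\nabla_\xi J)_u$ anticommutes with $J_u$. The $J_i=J_{Z_i}$ are anticommuting orthogonal complex structures on $\Ho$.

A \emph{monomial} of degree $p$ is a product of $p$ distinct $J_i$. It anticommutes with $J_k$ if it has an odd number of factors other than $J_k$, and commutes with $J_k$ otherwise. An endomorphism that anticommutes with some $J_k$ has trace zero. Therefore
\begin{equation}\label{e:trace}
\text{a monomial of degree $p\ge1$ is traceless, unless $p=m$ and $m$ is odd.}
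\end{equation}

We recall from \cite[Chapter I, \S5]{LM} that the irreducible Clifford modules have dimension $d_m\ge2^{\lfloor m/2\rfloor}$, with
\[
d_4=\dots=d_7=8,\quad d_8=16,\quad d_9=32,\quad d_{10}=d_{11}=64,\quad d_{12}=\dots=d_{15}=128 .
\]
There is one irreducible module if $m\not\equiv3\pmod4$. Otherwise there are two, distinguished by $J_1\cdots J_m=\pm\Id$ and exchanged by a reflection of $\V$. Isomorphic orthogonal modules are isometric, by polar decomposition.

\subsection{The Yang--Mills property}

The next argument is the usual proof that an almost K\"ahler form is coclosed. It is not needed for the classification.

\begin{theorem}
Every H-type foliation is Yang--Mills, that is, $\sum_\ell(\nabla_{e_\ell}T)(e_\ell,\cdot)=0$.
\end{theorem}

\begin{proof}
Fix a unit vector $u$, and put $I=J_u$ and $\alpha(X,Y,W)=\langle(\nabla_XJ)_uY,W\rangle$. By Lemma \ref{l:bianchi}(a),
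\[
\sum_\ell\big(\alpha(e_\ell,Ie_\ell,W)+\alpha(Ie_\ell,W,e_\ell)+\alpha(W,e_\ell,Ie_\ell)\big)=0 .
\]
The third sum is $-\tr(I(\nabla_WJ)_u)=0$. The second equals the first, as one sees by using the basis $(Ie_\ell)$. So the first sum vanishes, and it equals $\sum_\ell\alpha(e_\ell,e_\ell,IW)$.
\end{proof}

\section{Horizontal Clifford structures}

\subsection{The parallel condition}

\begin{definition}[\cite{BGRV}]
An H-type foliation has a \emph{parallel horizontal Clifford structure} if $\nabla_XJ=0$ for all $X$, and every $(\nabla_uJ)_v$ lies in the span of the $J_iJ_j$, $i<j$.
\end{definition}

\begin{proposition}\label{p:kappa}
An H-type foliation has such a structure if and only if, for some constant $\kappa$,
\begin{equation}\label{e:kappa}
(\nabla_\xi J)_\eta=-\tfrac\kappa2[J_\xi,J_\eta].
\end{equation}
\end{proposition}

In the notation of \cite{BGRV}, this says $\Psi(u,v)=-\kappa(u\cdot v+\langle u,v\rangle)$.

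\begin{proof}
Sufficiency is clear. For $m=1$ both sides vanish, whatever $\kappa$ is, so let $m\ge2$. For orthonormal $u=Z_1$ and $v=Z_2$, the endomorphism $(\nabla_uJ)_v=-(\nabla_vJ)_u$ anticommutes with $J_1$ and $J_2$. Each $J_iJ_j$ other than $J_1J_2$ commutes with one of them. Hence $(\nabla_uJ)_v=-\kappa(u,v)J_uJ_v$ for a scalar $\kappa(u,v)=\kappa(v,u)$. By linearity in $v\in u^\perp$, this scalar does not depend on $v$, and by symmetry it does not depend on $u$. So \eqref{e:kappa} holds with a function $\kappa$.

Since $R(X,u)=0$ and $T(X,u)=0$, we have $\nabla^2_{X,u}J=\nabla^2_{u,X}J=0$. This reads $(X\kappa)[J_u,J_v]=0$. Thus $\kappa$ is annihilated by horizontal fields and by their brackets, so it is constant.
\end{proof}

We assume \eqref{e:kappa} from here to the end of Section \ref{s:class}. It says exactly that $J$ is parallel for the metric connection
\[
\tn_\xi=\nabla_\xi+\tfrac\kappa2J_\xi .
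\]
This connection preserves the splitting and agrees with $\nabla$ on sections of $\V$. Its torsion and curvature are
\begin{equation}\label{e:tilde}
\begin{aligned}
\widetilde T(\xi,\eta)&=T(\xi,\eta)+\tfrac\kappa2(J_\xi\eta-J_\eta\xi),\\
\widetilde R(\xi,\eta)&=R(\xi,\eta)+\tfrac\kappa2J_{T(\xi,\eta)}-\tfrac{\kappa^2}4[J_\xi,J_\eta].
\end{aligned}
\end{equation}
Let $\E$ be the list of the monomials $J_i$ and $J_iJ_j$, $i<j$. Each $E\in\E$ is skew-symmetric with $E^2=-\Id$.

\begin{proposition}\label{p:split}
The leaves have constant curvature $\kappa^2$. Moreover
\begin{equation}\label{e:split}
R_\Ho(X,Y)=R^0(X,Y)-\frac\kappa2\sum_{E\in\E}\langle EX,Y\rangle E,
\end{equation}
where $R^0(X,Y)$ commutes with every $J_k$.
\end{proposition}

\begin{proof}
From $\tn J=0$ we get $[\widetilde R(\xi,\eta),J_w]=J_{R(\xi,\eta)w}$. We combine this with
\[
[J_iJ_j,J_k]=2\delta_{ik}J_j-2\delta_{jk}J_i\qquad(i\ne j).
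\]
For vertical arguments, \eqref{e:tilde} and Lemma \ref{l:bianchi}(b) give $J_{R(u,v)w}=-\frac{\kappa^2}4[[J_u,J_v],J_w]$, that is,
\begin{equation}\label{e:leaf}
R(u,v)w=\kappa^2\big(\langle v,w\rangle u-\langle u,w\rangle v\big).
\end{equation}
For horizontal arguments, \eqref{e:tilde} and Lemma \ref{l:bianchi}(c) give
\[
\Big[R_\Ho(X,Y)+\frac\kappa2\sum_i\langle J_iX,Y\rangle J_i,\ J_k\Big]
=-\kappa\sum_{j\ne k}\langle J_kJ_jX,Y\rangle J_j
=-\frac\kappa2\sum_{i<j}\langle J_iJ_jX,Y\rangle[J_iJ_j,J_k].
\]
This is the second assertion.
\end{proof}

\subsection{Rigidity and completely parallel torsion}

For $m\ge3$ put $\sigma=J_1J_2J_3$. It is a symmetric involution of $\Ho$, and we denote its eigenspaces by $\Ho^\pm$.

\begin{lemma}\label{l:vanish}
Let $m\ge4$. An algebraic curvature tensor $C$ on $\Ho_p$ whose values commute with $J_1,\dots,J_4$ is zero.
\end{lemma}

\begin{proof}
Each $C(X,Y)$ preserves $\Ho^\pm$, so $C(\Ho^+,\Ho^-)=0$ by pair symmetry. If $X,Y\in\Ho^\pm$ and $W\in\Ho^\mp$, the Bianchi identity then gives $C(X,Y)W=0$. But $C(X,Y)$ commutes with $J_4$, which exchanges $\Ho^+$ and $\Ho^-$. Hence $C(X,Y)=0$.
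\end{proof}

We use the following form of the Cartan--Ambrose--Hicks theorem \cite[Chapter VI, Theorem 7.8]{KN}. Let two connected, simply connected manifolds carry complete linear connections with parallel torsion and curvature. Then any linear isomorphism between tangent spaces that matches the torsions and the curvatures is the differential of an affine diffeomorphism.

\begin{theorem}\label{t:rigid}
Let $\M,\M'$ be complete simply connected H-type foliations satisfying \eqref{e:kappa} with the same $\kappa$, and let $m\ge4$. Every linear isometry $f:T_p\M\to T_{p'}\M'$ preserving $\Ho$ and $J$ is the differential of an isometry $\M\to\M'$ preserving $\Ho$.
\end{theorem}

\begin{proof}
By \eqref{e:split}, Lemma \ref{l:vanish} applies to $R_\Ho-f^*R'_\Ho$, so $f$ preserves $R_\Ho$. The other components of $R$ are expressed in terms of $g$, $J$ and $\kappa$ by Lemma \ref{l:bianchi}, \eqref{e:kappa} and \eqref{e:leaf}. By \eqref{e:tilde}, $f$ therefore preserves $\widetilde T$ and $\widetilde R$.

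The same applies to $\tn$-parallel transport within $\M$ or $\M'$, so $\widetilde T$ and $\widetilde R$ are parallel. The connections are complete, because their geodesics have constant speed. Thus $f$ extends to an affine diffeomorphism. It preserves $g$ and $\Ho$, since these are parallel.
\end{proof}

The condition $\nabla T=0$ is \eqref{e:kappa} with $\kappa=0$.

\begin{corollary}
Let $\M\to\B$ be a complete H-type submersion with $\nabla T=0$ and $\B$ simply connected. Then $\B$ is K\"ahler if $m=1$, hyper-K\"ahler if $m\ge2$, and flat if $m\ge4$.
\end{corollary}

\begin{proof}
Replace $\M$ by its universal cover, whose fibers over $\B$ are still connected. By Lemma \ref{l:bianchi} and \eqref{e:leaf}, $\V$ is flat, so it has a parallel orthonormal frame. The corresponding $J_i$ are parallel and descend to $\B$. If $m\ge4$, then $R_\Ho=0$ by Lemma \ref{l:vanish}.
\end{proof}

\subsection{Horizontal Ricci curvature and admissible dimensions}

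\begin{lemma}\label{l:key}
Let $A$ be a skew-symmetric monomial that anticommutes with some $J_k$. Let $N(A)$ be the number of $E\in\E$ that anticommute with $A$. Then
\begin{equation}\label{e:key}
\Ric=\kappa N(A)\,\Id+\frac\kappa4\sum_{E\in\E}\tr(AE)\,AE .
\end{equation}
\end{lemma}

\begin{proof}
Sum the Bianchi identity over the triples $(X,e_\ell,Ae_\ell)$. Since $A$ is skew, two of the three sums agree, and
\[
2\sum_\ell R(X,e_\ell)Ae_\ell+\sum_\ell R(e_\ell,Ae_\ell)X=0 .
\]
We evaluate both sums with \eqref{e:split}. The tensor $R^0$ commutes with $A$, and $[E,A]E$ equals $2A$ or $0$ according as $E$ anticommutes or commutes with $A$. So
\[
\sum_\ell R(X,e_\ell)Ae_\ell=A\,\Ric X-\frac\kappa2\sum_E[E,A]EX=A\,\Ric X-\kappa N(A)AX .
\]
Next, $AR^0(X,Y)$ anticommutes with $J_k$ and so has trace zero. By pair symmetry,
\[
\sum_\ell\langle R(e_\ell,Ae_\ell)X,Y\rangle=-\tr\big(AR_\Ho(X,Y)\big)=\frac\kappa2\sum_E\tr(AE)\langle EX,Y\rangle .
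\]
Substitute these two values and multiply on the left by $A^{-1}=-A$.
\end{proof}

\begin{theorem}\label{t:einstein}
Let $m\ge2$. If $m\ne3$, then $\Ric=\frac\kappa4\big(n+8(m-1)\big)\Id$. If $m=3$, then
\[
\Ric=\frac\kappa4\Big((n+16)\,\Id+(\dim\Ho^+-\dim\Ho^-)\,\sigma\Big).
\]
In particular $\Ric=\frac\kappa2(n+8)\Id$ for quaternionic type, that is, when $m=3$ and $\sigma=\pm\Id$.
\end{theorem}

\begin{proof}
Take $A=J_1$. It anticommutes with $J_j$ and $J_1J_j$ for $j>1$, so $N(A)=2(m-1)$. By \eqref{e:trace}, the sum in \eqref{e:key} reduces to the term $n\,\Id$ from $E=J_1$ and, if $m=3$, the term $\tr(\sigma)\sigma$ from $E=J_2J_3$.
\end{proof}

\begin{remark}
The statement of \cite[Theorem 3.16]{BGRV} has $n+8$ in place of $n+16$. This is a misprint: the proof given there also ends with $n+16$.
\end{remark}

\begin{corollary}\label{c:dim}
If $\kappa\ne0$ and $m\ge4$, then $(m,n)$ is one of
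\[
(4,8k),\quad(5,8k),\quad(7,8k),\quad(8,16),\quad(9,32),\quad(11,64),\quad(15,128),
\]
and $(m,n)$ determines $(\Ho_p,\V_p,J)$ up to isometry.
\end{corollary}

\begin{proof}
For $m=4,5$ there is a single irreducible module, of dimension $8$. Let $m\ge6$ and take $A=J_1\cdots J_5$, which is skew. It anticommutes with $J_j$ and $J_iJ_j$ for $i\le5<j$, so $N(A)=6(m-5)$. Up to sign, each $AE$ is a monomial of degree between $3$ and $7$. By \eqref{e:trace} it is traceless, unless $m=7$ and $AE=\tau:=J_1\cdots J_7$. Comparing \eqref{e:key} with Theorem \ref{t:einstein}, we get
\[
n=16(m-7)\quad\text{if }m\ne7,\qquad\qquad n\,\Id=\tr(\tau)\,\tau\quad\text{if }m=7 .
\]
This excludes $m=6$. For $m=7$ it forces $\tau=\pm\Id$, so only one of the two irreducible modules occurs. For $m\ge8$, the number $d_m$ must divide $16(m-7)$. This fails for $m=10,12,13,14$, and it fails for $m\ge16$ because then $2^{\lfloor m/2\rfloor}>16(m-7)$. For $m=8,9,11,15$ we find $n=d_m$, so the module is irreducible.
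\end{proof}

\subsection{The models}\label{s:models}

One construction gives all the examples. Fix $\kappa\ne0$. Let $F\to\B$ be a principal $K$-bundle with $T\B=F\times_K\R^n$, where $K$ acts orthogonally. Let $\theta$ be the soldering form, and let $\omega$ be a connection that induces the Levi-Civita connection, with curvature $\Omega$. Let $L\subset K$ be a closed subgroup with an $L$-invariant splitting $\fk=\fl\oplus\fv$ such that $[\fv,\fv]\subset\fl$, and give $\fv$ an $L$-invariant inner product.

\begin{lemma}\label{l:model}
Write the action of $u\in\fv$ on $\R^n$ as $-\frac\kappa2J_u$, and suppose that
\begin{equation}\label{e:model}
J_u^2=-|u|^2\Id,\qquad\langle\Omega_\fv(X,Y),u\rangle=\langle J_uX,Y\rangle .
\end{equation}
Then $\M=F/L\to\B$ is an H-type submersion satisfying \eqref{e:kappa}.
\end{lemma}

\begin{proof}
The form $\theta+\omega_\fv$ identifies $T\M$ with $F\times_L(\R^n\oplus\fv)$, which defines $g$, $\Ho$, $\V$ and $J$. All four are parallel for the connection $\tn$ induced by $\omega_\fl$. The structure equations
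\[
d\theta+\omega_\fl\wedge\theta=-\omega_\fv\wedge\theta,\qquad d\omega_\fv+[\omega_\fl,\omega_\fv]=\Omega_\fv
\]
give $\widetilde T(u,X)=\frac\kappa2J_uX$, $\widetilde T(u,v)=0$ and $\widetilde T(X,Y)=\Omega_\fv(X,Y)$. Hence $\tn-\frac\kappa2J$ is the Bott connection, $J$ is the tensor defined by its torsion, and \eqref{e:kappa} holds.
\end{proof}

\paragraph{Symmetric bases.}
Let $\B=G/K$ be one of the symmetric spaces in Table \ref{tab} if $\kappa>0$, or its dual if $\kappa<0$. Take $G$ simply connected and $K$ connected, and write $\mathfrak g=\fk\oplus\fp$. In each case $\fk=\so(m+1)\oplus\fz$, and $\so(m+1)$ acts on $\fp$ by a sum of spin or half-spin representations. For the Grassmannians this follows from $\mathfrak{sp}(2)=\so(5)$, $\mathfrak{su}(4)=\so(6)$ and triality. For the exceptional spaces see \cite{Adams}.

Write $\so(m+1)=\so(m)\oplus\fv$, and let $L\subset K$ be the identity component of the stabilizer of $\fv$, so that $\fl=\so(m)\oplus\fz$. In a spin representation, $\fv$ acts by multiples of Clifford generators. So the first condition in \eqref{e:model} holds for a suitable invariant inner product on $\fv$.

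The Killing form $b$ of $\mathfrak g$ satisfies $b(\fl,\fv)=0$ and $b|_\fv=-\beta\langle\cdot,\cdot\rangle$ with $\beta>0$. For $F=G$ we have $\Omega(X,Y)=-[X,Y]$, and so
\[
\langle\Omega_\fv(X,Y),u\rangle=\tfrac1\beta\, b([u,X],Y)=-\tfrac\kappa{2\beta}\,b(J_uX,Y).
\]
The second condition thus holds for the metric $-\frac\kappa{2\beta}b$ on $\fp$, which is positive definite for both signs of $\kappa$. The resulting model $G/L$ is homogeneous, hence complete, and it is simply connected.

\paragraph{Quaternion-K\"ahler bases.}
Call $\B^{4k}$ \emph{QK with constant $\nu$} if $\so(T\B)$ has a parallel subbundle $Q$, locally spanned by complex structures $I_1,I_2,I_3=I_1I_2$, such that the $Q$-component of the curvature is
\[
-\frac\nu2\sum_a\langle I_aX,Y\rangle I_a .
\]
This is the usual notion, with scalar curvature $4k(k+2)\nu$. The curvature condition is automatic for $k\ge2$, and for $k=1$ it means Einstein and anti-self-dual \cite[Chapters 13, 14]{Besse}. We declare $(I_1,I_2,I_3)$ to be an oriented orthonormal frame of $Q$. Let $F$ be the bundle of adapted frames, with group $\Sp(k)\Sp(1)$.

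For $m=2$, take $\nu=\kappa$, $L=\Sp(k)\U(1)$, and the orthonormal basis $-\frac\kappa2I_1,-\frac\kappa2I_2$ of $\fv$. Then \eqref{e:model} holds, and $F/L$ is the \emph{twistor space}, the unit sphere bundle of $Q$.

For $m=3$, take $\B=\B^+\times\B^-$, where both factors are QK with $\nu=2\kappa$. We allow $\B^-$ to be a point, with $Q^-=\R^3$ and $F^-=\SO(3)$. Put $F=F^+\times F^-$, and let $L$ be the preimage of the diagonal of $\SO(3)\times\SO(3)$. Give $\fv$ the orthonormal basis $Z_a=\frac\kappa2(I_a^+,-I_a^-)$, so that $J_a=(-I_a^+)\oplus I_a^-$. Then $\Omega_\fv(X,Y)=\sum_a\langle J_aX,Y\rangle Z_a$, and \eqref{e:model} holds. Here $F/L$ is the bundle $P$ of oriented isometries $Q^+\to Q^-$. It is the (positive or negative) \emph{3-Sasakian bundle} if $\B^-$ is a point, and the \emph{quaternion-Sasakian bundle} otherwise.

These bundles have compact fibers, so they are complete when $\B$ is.

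\subsection{The classification}\label{s:class}

\begin{theorem}\label{t:main}
Let $m\ge2$ and $\kappa\ne0$. Up to isometries preserving $\Ho$, the complete simply connected H-type submersions with a parallel horizontal Clifford structure of constant $\kappa$ are:
\begin{itemize}
\item for $m=2$, the twistor spaces of complete simply connected QK manifolds with $\nu=\kappa$;
\item for $m=3$, the universal covers of the bundles $P\to\B^+\times\B^-$, where $\B^\pm$ are complete simply connected QK manifolds with $\nu=2\kappa$, and $\B^-$ may be a point;
\item for $m\ge4$, the spaces $G/L\to G/K$ of Table \ref{tab} if $\kappa>0$, and their duals if $\kappa<0$.
\end{itemize}
For $m\ge4$ the conclusion holds for H-type foliations, without assuming a submersion.
\end{theorem}

\begin{proof}
All these spaces were constructed in Section \ref{s:models}. Conversely, let $\M$ be given.

\emph{The case $m\ge4$.} By Corollary \ref{c:dim}, one of the models $G/L$ has the same Clifford module as $\M$. Theorem \ref{t:rigid} identifies the two.

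In the remaining cases we orient $\V$. The base $\B$ is complete and simply connected, and $\nabla$-parallel objects on $\Ho$ descend to it.

\emph{The case $m=2$.} The span of $J_1,J_2,J_1J_2$ is $\tn$-parallel and stable under $[J_\xi,\cdot]$, so it is $\nabla$-parallel. It descends to a bundle $Q$, and by \eqref{e:split} the base is QK with $\nu=\kappa$. The $\tn$-parallel section $\Phi=J_1J_2$ is a map from $\M$ to the twistor space, over $\B$, and
\[
\nabla_\xi\Phi=-\tfrac\kappa2[J_\xi,\Phi]=-\kappa J_\xi\Phi .
\]
So $\Phi$ preserves horizontal spaces and is a local homothety on fibers. The fibers on both sides have curvature $\kappa^2$, hence $\Phi$ is a local isometry. Since $\M$ is complete, $\Phi$ is a covering. The twistor space is simply connected, so $\Phi$ is an isometry.

\emph{The case $m=3$.} Now $\sigma$ is $\tn$-parallel and commutes with every $J_\xi$, so $\nabla\sigma=0$. By de Rham's theorem, $\B=\B^+\times\B^-$ according to the splitting $\Ho=\Ho^+\oplus\Ho^-$. We choose the orientation so that $\Ho^+\ne0$. Equation \eqref{e:kappa} becomes $(\nabla_uJ)_v=\kappa\sigma J_{u\times v}$. Define two metric connections on $\V$ by
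\[
D^\pm_\xi v=\nabla_\xi v\pm\kappa\,\xi_\V\times v .
\]
The maps $j^\pm(v)=\mp J_v|_{\Ho^\pm}$ carry $D^\pm$ to $\nabla$. If $\Ho^\pm\ne0$, the image of $j^\pm$ therefore descends to a parallel bundle $Q^\pm$ on $\B^\pm$, and $j^\pm$ preserves orientation. On $\Ho^\pm$ each term of the sum in \eqref{e:split} occurs twice, so $\B^\pm$ is QK with $\nu=2\kappa$.

If $\Ho^-=0$, then Lemma \ref{l:bianchi} and \eqref{e:leaf} give
\[
R(\xi,\eta)w=\kappa\,T(\xi,\eta)\times w-\kappa^2(\xi_\V\times\eta_\V)\times w ,
\]
which says that $D^-$ is flat. In this case let $j^-:\V\to Q^-=\R^3$ be a parallel oriented isometric trivialization.

In either case $\Phi=j^-\circ(j^+)^{-1}$ maps $\M$ to $P$, over $\B$. Read through $j^\pm$, its covariant derivative is $D^-_\xi-D^+_\xi=-2\kappa\,\xi_\V\times(\cdot)$. As for $m=2$, it follows that $\Phi$ is a Riemannian covering preserving $\Ho$.
\end{proof}

\begin{remark}\label{r:fibers}
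It remains to identify the fibers. For $m\ge4$, the space $K/L$ is $\Sph^m$ if the representation $\R^{m+1}$ of $\fk$ integrates to $K$, and it is $\RP^m$ otherwise. If $\kappa<0$, the base is contractible, so the fiber is $\Sph^m$. Let $\kappa>0$. The representation integrates when $K$ is $\Sp(k)\times\Spin(5)$, $\Spin(8)$ or $\Spin(9)$. In all other cases $K$ has maximal rank, and $\fp$ has a root $\alpha$ of the same length as the roots $\epsilon_i\pm\epsilon_j$ of $\so(m+1)$. Since $\alpha$ restricts to a spin weight, $2\langle\epsilon_1,\alpha\rangle/|\alpha|^2=\pm\frac12$. So $\epsilon_1$ is not a weight of $G$, and the fiber is $\RP^m$.

This corrects some entries in the tables of \cite{BGRV}. For $\kappa>0$ they list spheres when $m=7$ with $k$ even and when $m=9,11,15$. For $\kappa<0$ they list some projective fibers over symmetric bases. They also have $\Spin(8)$ for $\Spin(9)$ in the $E_6$ row.

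For $m=3$, the bundle $P$ has fiber $\RP^3$. It is simply connected unless $w_2(Q^+)$ and $w_2(Q^-)$ both vanish, and then its universal cover has fiber $\Sph^3$. This happens over products of quaternionic projective spaces, which \cite{BGRV} list as a separate row.
\end{remark}

\subsection{Curvature constancy}

We finish with the equivalence through which \cite{BGRV} reach \cite{MS}. The proof above did not use it. Together with Theorem \ref{t:main}, it recovers \cite[Theorem 3.7]{MS} for fibers of dimension at least two.

\begin{theorem}
Let $(\M,\Ho,g)$ be a totally geodesic foliation, let $\kappa\ne0$, and let $\hat R$ be the Levi-Civita curvature of $\hat g=g_\Ho\oplus2\kappa g_\V$. The foliation is of H-type and satisfies \eqref{e:kappa} if and only if
\begin{equation}\label{e:const}
\hat R(u,\xi)\eta=\tfrac\kappa2\big(\hat g(\xi,\eta)u-\hat g(u,\eta)\xi\big)\quad\text{for all }u,\xi,\eta .
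\end{equation}
\end{theorem}

\begin{proof}
The Levi-Civita connection of $\hat g$ is $\nabla+S$, where $S_\xi\eta=-\frac12T(\xi,\eta)+\kappa(J_\xi\eta+J_\eta\xi)$. Since $R(u,X)=0$, we obtain O'Neill's formula
\[
\hat R(u,X)Y=-\kappa(\nabla_XJ)_uY-\tfrac12(\nabla_uT)(X,Y)+\tfrac\kappa2T(X,J_uY).
\]
Hence \eqref{e:const} for horizontal $\xi,\eta$ is equivalent to
\[
\nabla_XJ=0,\qquad(\nabla_uJ)_v=-\kappa\big(J_uJ_v+\langle u,v\rangle\Id\big).
\]
By Lemma \ref{l:bianchi}(c), the part of the second equation that is symmetric in $u,v$ is the H-type condition. Its skew part, together with the first equation, is \eqref{e:kappa}.

It remains to see that these conditions give all of \eqref{e:const}. Let $C$ be $\hat R$ minus the tensor of constant curvature $\kappa/2$. We know that $C(u,X)Y=0$. By the symmetries of $C$ and the Bianchi identity, all its components with one or two vertical arguments vanish. Those with three or four vanish by \eqref{e:leaf}, because $S_uv=0$ gives $\hat R(u,v)w=R(u,v)w$.
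\end{proof}

\end{document}
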